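\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spinc}{\text{spin}^c}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\HFa}{\widehat{HF}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the $\tau$ genus bound]{A short proof of the $\tau$ genus bound for knots in rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

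\begin{document}

\begin{abstract}
Raoux showed that the $\tau$-invariants of a knot in a rational homology sphere constrain the genus of the surfaces it bounds in a negative definite 4-manifold. We give a short proof of this theorem. We enclose all of the genus of the surface in a 1-handlebody, where the Seifert genus bound applies. We then follow the Alexander filtration across the remaining handles by subtracting two instances of the Ozsv\'ath--Szab\'o degree formula.
\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology bounds the Seifert genus of a knot for an elementary reason: in a suitable Heegaard diagram, no generator has Alexander grading larger than the genus \cite{OS-knots}. The 4-dimensional bounds coming from the $\tau$-invariant \cite{OS-4ball} are usually proved with much more machinery. In this article we deduce the second kind of bound from the first, in the generality considered by Raoux \cite{Raoux}.

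Let $K$ be a knot in a rational homology sphere $Y$. Raoux assigns to it a rational number $\tau_\fs(Y,K)$ for every $\spinc$-structure $\fs$ on $Y$. A \emph{$q$-Seifert surface} for $K$ is a surface in the knot exterior whose boundary represents $q[K]$ in $H_1(\nu(K))$. If $Y$ bounds a negative definite 4-manifold $W$, a $\spinc$-structure $\ft$ on $W$ is called \emph{sharp} when $c_1(\ft)^2+b_2(W)=4d(Y,\ft|_Y)$. We reprove the main theorem of \cite{Raoux}:

\begin{thm}[Raoux]\label{main}
Suppose that the rational homology sphere $Y$ bounds a negative definite 4-manifold $W$, that $\ft$ is a sharp $\spinc$-structure on $W$, and that $\fs=\ft|_Y$. If $K\subset Y$ is a knot with $q$-Seifert surface $F$, then every properly embedded surface $\Sigma\subset W$ with boundary $K$ satisfies
\[
\frac1q\langle c_1(\ft),[q\Sigma\cup -F]\rangle+\frac1{q^2}[q\Sigma\cup -F]^2+2\tau_\fs(Y,K)\le 2g(\Sigma).
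\]
\end{thm}

We make no assumption on $b_1(W)$. Running the argument in both directions also recovers Raoux's bound for rational balls:

\begin{cor}[Raoux]\label{ball}
If $W$ is a rational homology ball and $\fs$ extends over $W$, then $|\tau_\fs(Y,K)|\le g(\Sigma)$.
\end{cor}

The idea is as follows. Thickening all of $\Sigma$ except a collar of its boundary gives a 1-handlebody. The surface leaves this handlebody along a knot $J$ whose \emph{Seifert} genus is at most $g(\Sigma)$, so every Floer class on the boundary of the handlebody lies in filtration level $g(\Sigma)$. The rest of $W$ is built from handles that miss $J$, and these carry $J$ to $K$. We can therefore compute the ordinary cobordism map of $W$ on diagrams with a second basepoint. The degree formula holds at both basepoints, and the difference of the two formulas produces the two homological terms of Theorem \ref{main}.

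The proof in \cite{Raoux}, which follows \cite{OS-4ball}, caps off $\Sigma$ with a 2-handle. It requires a large surgery formula for rationally null-homologous knots, with its $\spinc$-structures matched to Alexander gradings, and a vanishing theorem for disk bundles. The resulting inequality is too weak by $2$, and this error is removed using the additivity of $\tau$. Hedden and Raoux \cite{HR} prove a more general inequality by the same strategy, together with a product formula for cobordism maps. A second approach uses Zemke's link cobordism maps and their grading formulas \cite{Zemke-TQFT,Zemke-gradings}, which are extended to rationally null-homologous links in \cite[Proposition 3.1]{HHSZ}. Sarkar's combinatorial proof \cite{Sarkar} is limited to the 4-ball genus. Our proof uses no surgery formula, vanishing theorem, additivity or link cobordism map.

Several of its ingredients have appeared before. Juh\'asz and Marengon \cite{JM} follow the knot filtration handle by handle through the exterior of a concordance in $I\times S^3$. The shift in Proposition \ref{twohandles}, and its relation to the two Maslov degrees, are special cases of the formulas of \cite[Theorem 1.4]{Zemke-gradings} and \cite{HHSZ}, up to orientation conventions; we derive this case directly. The knot $J$ is the Borromean knot that underlies the vanishing theorem in \cite{OS-4ball,Raoux}, although we need only its Seifert surface. Our contribution is the observation that, once the genus is inside the 1-handlebody, these simple cases give the whole theorem with no error term.

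\subsection*{Organization} Section 2 defines the invariants and states the standard results that we quote. In Section 3 we determine the effect on $\tau$ of handles attached away from the knot. Section 4 contains the proofs of Theorem \ref{main} and Corollary \ref{ball}, and Section 5 gives an example in which equality holds.

\section{The $\tau$-invariants and the cobordism maps}

Manifolds are smooth, compact and oriented, and those of dimension three and four are connected. Coefficients are in $\F_2$. Every closed 3-manifold below is the connected sum of a rational homology sphere with some copies of $S^1\times S^2$, and every knot is rationally null-homologous. On 3-manifolds we consider only torsion $\spinc$-structures and the generators that represent them.

\subsection{The Alexander filtration}
Our conventions are those of \cite{Raoux,HL}. In a doubly pointed diagram $(S,\ba,\bb,w,z)$ for $(Y,K)$, the surface $S$ is oriented as $\partial U_{\ba}$, and $K$ runs from $z$ to $w$ in $U_{\ba}$ and back in $U_{\bb}$. Thus $K$ crosses $S$ positively at $w$ and negatively at $z$. A generator $\x$ determines $\spinc$-structures $\fs_w(\x)$ and $\fs_z(\x)=\fs_w(\x)+\PD[K]$, as well as a relative $\spinc$-structure $\fs_{w,z}(\x)$. Its Alexander grading is
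\[
A(\x)=\frac{1}{2q}\bigl(\langle c_1(\fs_{w,z}(\x)),[F]\rangle+q\bigr),
\]
where $F$ is any $q$-Seifert surface.

The complex $\widehat{CF}(Y,\fs)$ is defined using $w$, and the generators with $A\le r$ span a subcomplex $\mathcal F_r$. The associated graded complex has homology $\widehat{HFK}$. The equivalences induced by doubly pointed Heegaard moves respect this filtration \cite{OS-knots,OS-rational}; see \cite{JTZ} for naturality. As in \cite{HR}, for a nonzero class $\xi\in\HFa(Y,\fs)$ we put
\[
\tau_\xi(K)=\min\{r\mid \xi\text{ is represented by a cycle in }\mathcal F_r\},
\]
and we set $\tau_0(K)=-\infty$. In terms of the natural maps
\[
\HFa(Y,\fs)\xrightarrow{\ \rho_*\ }HF^+(Y,\fs)\xleftarrow{\ \pi_*\ }HF^\infty(Y,\fs),
\]
Raoux's definition reads as follows.

\begin{definition}\label{deftau}
For a knot $K$ in a rational homology sphere $Y$,
\[
\tau_\fs(Y,K)=\min\{\tau_\xi(K)\mid \xi\in\HFa(Y,\fs),\ 0\ne\rho_*(\xi)\in\im\pi_*\}.
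\]
\end{definition}

For such $Y$ we have $HF^\infty(Y,\fs)\cong\F_2[U,U^{-1}]$, and $d(Y,\fs)$ is the least degree in which $\pi_*$ is nonzero \cite{OS-absolute}.

\subsection{Two facts about the Alexander grading}
The first fact is the Seifert genus bound \cite[Theorem 5.1]{OS-knots}. If a knot $J$ bounds an embedded surface of genus $g$ in a 3-manifold $M$, then $\widehat{HFK}(M,J)$ is supported in the range $|A|\le g$. (When $g=0$ the knot is trivial and this is immediate.) So $\widehat{CF}/\mathcal F_g$ is acyclic, as is $\mathcal F_r$ for $r<-g$. Hence
\begin{equation}\label{seifert}
-g\le\tau_\xi(J)\le g\qquad\text{for every }\xi\ne0.
\end{equation}

The second fact concerns the absolute Maslov gradings $\gr_w$ and $\gr_z$ that a generator has in the singly pointed diagrams $(S,\ba,\bb,w)$ and $(S,\ba,\bb,z)$. We recall its proof from Hedden and Levine.

\begin{lemma}[{\cite[Lemma 2.14]{HL}}]\label{gradings}
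Every generator satisfies $2A(\x)=\gr_w(\x)-\gr_z(\x)$.
\end{lemma}

\begin{proof}
Any two generators $\x,\y$ are joined by a domain $D$ with rational coefficients, and $A(\x)-A(\y)=n_z(D)-n_w(D)$. For $p\in\{w,z\}$, the formula of Lee and Lipshitz \cite[Proposition 2.13 and Section 4]{LL} gives
\[
\gr_p(\x)-\gr_p(\y)=\hat\chi(D)+n_\x(D)+n_\y(D)-2n_p(D),
\]
where $\hat\chi$ is the Euler measure. Thus $\gr_w-\gr_z-2A$ is constant. The constant can be read from the gradings on the nonzero group $\widehat{HFK}(Y,K)$, so it is independent of the diagram. But $(-S,\bb,\ba,z,w)$ describes the same oriented knot, with $\gr_w$ and $\gr_z$ exchanged and with $A$ negated (see \cite[Proposition 1.3]{HL}). The constant is therefore zero.
\end{proof}

\subsection{Some facts about cobordism maps}\label{maps}
The results in this subsection involve no knots. A $\spinc$ cobordism $(X,\ft)$ induces maps $\widehat F_{X,\ft}$, $F^+_{X,\ft}$ and $F^\infty_{X,\ft}$ that commute with $\rho_*$ and $\pi_*$ \cite{OS-triangles}. They are defined by composing maps for the 1-handles, the 2-handles and the 3-handles of $X$. The handles miss the basepoint, and the statements below hold whichever path the basepoint traces in $X$.

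For a 1-handle, one takes the connected sum of the diagram, next to the basepoint, with the standard diagram for $S^1\times S^2$. The latter has two generators $\theta^\pm$, and the map is $\x\mapsto\x\times\theta^+$. The reversed cobordism is a 3-handle, whose map is $\x\times\theta^-\mapsto\x$ and $\x\times\theta^+\mapsto0$.

Suppose that $X$ consists of 2-handles attached along a framed link $L$ with $n$ components. One uses an admissible triple $(S,\ba,\bb,\bg,p)$ \emph{subordinate} to a bouquet for $L$ \cite[Section 4]{OS-triangles}. For $i\le n$, the curves $\beta_i$ and $\gamma_i$ are a meridian and the framing curve of the $i$th component, and meet once. For $i>n$, the curve $\gamma_i$ is a small translate of $\beta_i$, and the two cobound a pair of thin bigons. There are no other intersections between $\bb$ and $\bg$. The basepoint $p$ can lie in any region outside these bigons, and the top generator $\Theta$ of $(S,\bb,\bg)$ is the same for all such $p$. The map $\widehat F_{X,\ft}$ counts holomorphic triangles in classes $\psi\in\pi_2(\x,\Theta,\y)$ with $\mu(\psi)=n_p(\psi)=0$ and $\fs_p(\psi)=\ft$.

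Two formulas hold for every class $\psi\in\pi_2(\x,\Theta,\y)$. The first is the degree formula \cite[Section 7]{OS-triangles} (see also \cite[Section 3]{LL}):
\begin{equation}\label{degree}
\gr_p(\y)-\gr_p(\x)=\frac{c_1(\fs_p(\psi))^2-2\chi(X)-3\sigma(X)}{4}-\mu(\psi)+2n_p(\psi).
\end{equation}
For the second, recall that each class in $H_2(X)$ has the form $H(\mathcal P)$, obtained by capping off a triply periodic domain $\mathcal P$ with compressing disks. By \cite[Proposition 6.3]{OS-triangles},
\begin{equation}\label{chern}
\langle c_1(\fs_p(\psi)),H(\mathcal P)\rangle=\hat\chi(\mathcal P)+\#\partial\mathcal P+2\sigma(\psi,\mathcal P)-2n_p(\mathcal P),
\end{equation}
where $\sigma(\psi,\mathcal P)$ is the dual spider number. We use only that the first three terms on the right do not involve $p$.

Finally, if $X$ is a negative definite cobordism between rational homology spheres and $b_1(X)=0$, then for every $\ft$,
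\begin{equation}\label{iso}
F^\infty_{X,\ft}\text{ is an isomorphism of degree }\tfrac14\bigl(c_1(\ft)^2+b_2(X)\bigr).
\end{equation}
See \cite[Section 9]{OS-absolute}, in particular the proof of Theorem 9.6.

\section{Handles in the knot complement}

Handles attached to $I\times Y_1$ away from a knot $K_1\subset Y_1$ leave a knot $K_2$ in the new boundary $Y_2$. The two knots are joined by the annulus $C=I\times K_1$, and we let the basepoint travel along $I\times\{w\}\subset C$.

\begin{lemma}\label{onehandles}
Let $f$ be the map on $\HFa$ induced by 1-handles attached away from a knot, or by the 3-handles of the reversed cobordism. Then $\tau_{f(\xi)}\le\tau_\xi$ for every $\xi$.
\end{lemma}

\begin{proof}
Form the connected sum of Section \ref{maps} using a doubly pointed diagram, inside a small ball that misses the knot and a rational Seifert surface. Outside this ball, the vector fields defining $\fs_{w,z}(\x\times\theta^\pm)$ and $\fs_{w,z}(\x)$ agree. So $A(\x\times\theta^\pm)=A(\x)$, and both chain maps are filtered.
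\end{proof}

Now let $X$ be a cobordism made of 2-handles. As $K_1$ and $K_2$ are assumed rationally null-homologous, the class $[C]\in H_2(X,\partial X;\Q)$ lifts to a class $\widehat C\in H_2(X;\Q)$.

\begin{proposition}\label{twohandles}
Let $X$ be obtained by attaching 2-handles along a framed link $L\subset Y_1-K_1$, and let $\ft$ be a $\spinc$-structure on $X$ that is torsion on $\partial X$. If $\eta=\widehat F_{X,\ft}(\xi)$, then
\[
\langle c_1(\ft),\widehat C\rangle+\widehat C^2+2\tau_\eta(K_2)\le2\tau_\xi(K_1).
\]
\end{proposition}

\begin{proof}
We first choose a triple that displays both knots. Give $K_1$ any framing and take a triple subordinate to $L\cup K_1$, with $K_1$ as the $(n+1)$st component. Let $\lambda$ be the framing curve of $K_1$, and replace it in $\bg$ by a small translate $\gamma_{n+1}$ of the meridian $\beta_{n+1}$. The new triple is subordinate to $L$. Place $z$ and $w$ on $\lambda$, just before and just after it crosses $\beta_{n+1}\cup\gamma_{n+1}$. The short arc of $\lambda$ from $z$ to $w$ misses $\ba$, and the long arc from $w$ to $z$ misses $\bb\cup\bg$. Winding the $\ba$-curves away from the short arc makes the triple admissible.

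After an isotopy in $Y_1-L$, the knot $K_1$ is obtained from $\lambda$ by pushing the short arc slightly into $U_{\ba}$ and the long arc slightly into $U_{\bb}$. So $(S,\ba,\bb,w,z)$ and $(S,\ba,\bg,w,z)$ are diagrams for $K_1$ and $K_2$, and the knots miss all of the compressing disks.

Let $\psi\in\pi_2(\x,\Theta,\y)$ contribute to $\widehat F_{X,\ft}$, computed with the basepoint $w$. Then $\fs_w(\psi)=\ft$ and $n_w(\psi)=0$. Also $n_z(\psi)\ge0$, because $\psi$ has a holomorphic representative. Write $c_p=c_1(\fs_p(\psi))$.

To compare $c_w$ with $c_z$, place $S$ in an interior level of $I\times Y_1$ and let $\mathcal P$ be a triply periodic domain. The disks that cap off $\mathcal P$ miss $C$, while $C$ meets $S$ positively at $w$ and negatively at $z$. Applying \eqref{chern} at both basepoints, we find
\[
\langle c_z-c_w,H(\mathcal P)\rangle=2n_w(\mathcal P)-2n_z(\mathcal P)=2\,\widehat C\cdot H(\mathcal P).
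\]
Thus $c_z-c_w$ is rationally Poincar\'e dual to $2\widehat C$, and
\[
c_z^2-c_w^2=4\langle c_1(\ft),\widehat C\rangle+4\widehat C^2.
\]
Now subtract \eqref{degree} for $p=z$ from \eqref{degree} for $p=w$. By Lemma \ref{gradings},
\[
2A(\y)-2A(\x)=\frac{c_w^2-c_z^2}{4}-2n_z(\psi)\le-\langle c_1(\ft),\widehat C\rangle-\widehat C^2.
\]
The proposition follows by applying the triangle map to a cycle that represents $\xi$ in filtration level $\tau_\xi(K_1)$.
\end{proof}

\section{Genus bounds}

Let $W$ be a 4-manifold bounded by a rational homology sphere $Y$, and let $\Sigma\subset W$ be a properly embedded surface of genus $g$ with boundary $K$. We may assume that $\Sigma$ is connected, since tubing its components together changes neither its homology class nor its total genus. Put
\[
\widehat\Sigma=\tfrac1q[q\Sigma\cup-F]\in H_2(W;\Q).
\]

\begin{lemma}\label{decomposition}
There is a decomposition $W=V\cup_M X\cup_N Z$ such that:
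\begin{enumerate}
\item $V$ is a 1-handlebody, and $J=\Sigma\cap M$ is a knot with a genus $g$ Seifert surface in $M=\partial V$.
\item $X$ consists of 2-handles attached to $M$ away from $J$, and $\Sigma\cap X$ is the annulus $C=I\times J$.
\item $Z$ consists of 3-handles, dual to 1-handles attached to $Y$ away from $K$, and $\Sigma\cap Z=I\times K$.
\end{enumerate}
Moreover, the inclusion $X\subset W$ takes $\widehat C$ to $\widehat\Sigma$, and every $\spinc$-structure on $W$ is torsion on $M$ and $N$.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ be the complement in $\Sigma$ of an open collar of $K$. It retracts to a wedge of circles, so its normal disk bundle is a product $V_0=\Sigma_0\times D^2$, which is a 1-handlebody. If $[0,1]\subset D^2$ is a radius, then the knot $J=\partial\Sigma_0\times\{0\}$ bounds the genus $g$ surface
\[
(\partial\Sigma_0\times[0,1])\cup(\Sigma_0\times\{1\})\subset\partial V_0.
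\]

Outside $V_0$, the surface $\Sigma$ is an annulus from $J$ to $K$. The exterior of this annulus is a connected cobordism, trivial along the boundary, between the connected manifolds $\partial V_0-\nu(J)$ and $Y-\nu(K)$. It can therefore be built from 1-, 2- and 3-handles, attached in that order. Move the feet of the 1-handles off the Seifert surface, and glue back the neighborhood $I\times\nu(J)$ of the annulus. Let $V$ be the union of $V_0$ and the 1-handles, and let $X$ and $Z$ be the cobordisms given by the 2-handles and the 3-handles. Then (1)--(3) hold.

Both $V$ and $Z$ have trivial rational second homology and cohomology. This proves the claim about $\spinc$-structures. It also shows that the map
\[
H_2(W;\Q)\to H_2(W,V\sqcup Z;\Q)\cong H_2(X,\partial X;\Q)
\]
is injective. Since this map sends both $\widehat C$ and $\widehat\Sigma$ to $[C]$, they agree in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
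Suppose first that $b_1(W)=0$. Decompose $W$ as in Lemma \ref{decomposition} and remove a ball $B$ from the interior of $V$. The map $\widehat F_{W-B,\ft}$ is the composition of the 1-, 2- and 3-handle maps
\[
\HFa(S^3)\to\HFa(M,\ft|_M)\to\HFa(N,\ft|_N)\to\HFa(Y,\fs).
\]
Let $\xi_M$, $\xi_N$ and $\xi$ be the successive images of the generator $1\in\HFa(S^3)$, and let $K'=\Sigma\cap N$. Lemma \ref{onehandles}, Proposition \ref{twohandles} and \eqref{seifert} give, in turn,
\begin{align*}
2\tau_\xi(K)&\le2\tau_{\xi_N}(K')\\
&\le2\tau_{\xi_M}(J)-\langle c_1(\ft),\widehat\Sigma\rangle-\widehat\Sigma^2\\
&\le2g-\langle c_1(\ft),\widehat\Sigma\rangle-\widehat\Sigma^2.
\end{align*}

It remains to see that $\tau_\fs(Y,K)\le\tau_\xi(K)$, and here we use sharpness in the same way as \cite{OS-4ball,Raoux}. Let $u$ generate $HF^\infty(S^3)$ in degree zero, so that $\rho_*(1)=\pi_*(u)$. Then
\[
\rho_*(\xi)=F^+_{W-B,\ft}(\pi_*(u))=\pi_*\bigl(F^\infty_{W-B,\ft}(u)\bigr).
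\]
By \eqref{iso} and sharpness, $F^\infty_{W-B,\ft}(u)$ is the nonzero element of degree $d(Y,\fs)$, and $\pi_*$ does not kill it. So $\xi$ is one of the classes in Definition \ref{deftau}, which proves the theorem when $b_1(W)=0$.

In general, choose disjoint loops in $W-\Sigma$ that form a basis of $H_1(W;\Q)$, and surger them to obtain a manifold $W'\supset\Sigma$ with $b_1(W')=0$. On the boundary $S^1\times S^2$ of a neighborhood of each loop, $\ft$ is torsion and so extends over $D^2\times S^2$. This gives a $\spinc$-structure $\ft'$ on $W'$. Since $Y$ is a rational homology sphere, $\chi=1-2b_1+b_2$ for both manifolds. Each surgery raises $\chi$ by two, so $b_2(W')=b_2(W)$.

Represent a basis of $H_2(W;\Q)$ by surfaces that miss the loops. In $W'$ these surfaces have the same negative definite intersection matrix, so they are again a basis, and $c_1(\ft')$ takes the same values on them as $c_1(\ft)$. Hence $W'$ is negative definite and $\ft'$ is sharp. The cycle $q\Sigma\cup-F$ also misses the loops, so the inequality for $(W',\ft')$ is the inequality for $(W,\ft)$.
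\end{proof}

\begin{proof}[Proof of Corollary \ref{ball}]
Let $\ft$ extend $\fs$. We have $H_2(W;\Q)=0$, and $d(Y,\fs)=0$ by \cite[Proposition 9.9]{OS-absolute}. So $\ft$ is sharp, and Theorem \ref{main} gives $\tau_\fs(Y,K)\le g$.

For the lower bound, let $\eta$ realize the minimum in Definition \ref{deftau}. Since $U\rho_*(\eta)=0$, we have $\rho_*(\eta)=\pi_*(v)$, where $v$ generates $HF^\infty(Y,\fs)$ in degree zero. Regard $-(W-B)$ as a cobordism from $Y$ to $S^3$. By \eqref{iso}, its maps satisfy $\rho_*\widehat F(\eta)=\pi_*F^\infty(v)\ne0$. Now $\widehat F$ factors through $\HFa(M,\ft|_M)$, so the image $\eta_M$ of $\eta$ in that group is nonzero. Apply Lemma \ref{onehandles} and Proposition \ref{twohandles} to the reverses of $Z$ and $X$. The homological terms vanish, so with \eqref{seifert} we obtain
\[
-g\le\tau_{\eta_M}(J)\le\tau_\eta(K)=\tau_\fs(Y,K).\qedhere
\]
\end{proof}

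\section{An example}

Let $W$ be the disk bundle of Euler number $-m<0$ over a sphere $E$, and let $\Sigma$ be a fiber with $\Sigma\cdot E=1$. In Lemma \ref{decomposition} we can take $V=B^4$, with $J$ the unknot and $X$ a single 2-handle attached along a meridian of $J$. Here $\widehat\Sigma=-[E]/m$.

For $k\equiv m\pmod 2$, let $\ft_k$ be the $\spinc$-structure with $\langle c_1(\ft_k),[E]\rangle=k$, and let $\fs_k$ be its restriction to the lens space $Y=\partial W$. When $|k|\le m$ we have $4d(Y,\fs_k)=1-k^2/m$ \cite{OS-absolute}, so $\ft_k$ is sharp and Theorem \ref{main} says that
\[
2\tau_{\fs_k}(Y,K)\le\frac{k+1}{m}.
\]
On the other hand, $K$ is the core of a Heegaard solid torus, so it has a diagram with one generator in each $\spinc$-structure. Since $\fs_k+\PD[K]=\fs_{k+2}$, Lemma \ref{gradings} gives
\[
2\tau_{\fs_k}(Y,K)=d(Y,\fs_k)-d(Y,\fs_{k+2})=\frac{k+1}{m}\qquad\text{for }-m\le k\le m-2.
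\]
Thus the bound is attained for every $\spinc$-structure on $Y$.

\end{document}
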